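# Morrey's problem for planar neo-Hookean materials with phase transitions: the exact quasiconvex envelope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quasiconvex envelope of the planar energy $W(F)=\mu|F|^2+h(\det F)$ for non-convex volumetric terms $h$, at every deformation gradient, and show that it equals the rank-one convex envelope. The result holds for every $\mu>0$ if $h$ consists of two convex branches, or has one concave kink in each interval of non-convexity. For smooth multi-well functions $h$ it holds for small $\mu$. This confirms a conjecture of Grabovsky and Truskinovsky on nucleation under hydrostatic strain and extends it to all strains. The same conclusions hold for the neo-Hookean energy with volumetric-isochoric split. In general the envelope is not polyconvex, and the energy $W^+_{\rm magic}$ of Voss, Martin, Ghiba and Neff appears as a limit of such envelopes.

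## 1 Introduction

Morrey [16] asked whether rank-one convexity implies quasiconvexity. The answer is negative for three or more components [19], on $\mathbb R^{2\times4}$ [2], and for frame-indifferent energies in three dimensions [8]. The planar case is open, even for objective and isotropic energies. Voss, Martin, Ghiba and Neff [20] studied it for energies with an additive volumetric-isochoric split. For a convex isochoric part they reduced it to the quasiconvexity of

$$W^+_{\rm magic}(F)=\frac{\lambda_{\max}}{\lambda_{\min}}+2\log\lambda_{\min},$$

which was then proved by Astala, Faraco, Guerra, Koski and Kristensen [3].

In the modelling of phase transitions the energy is not rank-one convex, and the question takes a stronger form: does lamination reach the least energy of all microstructures? In other words, does the quasiconvex envelope $QW$ equal the rank-one convex envelope $RW$? The results above do not answer this, since the envelope of a split energy need not be split. Exact envelopes in finite elasticity are rare. They are usually found by matching a laminate with a polyconvex lower bound, as in [7, 15].

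We consider the two standard forms of the compressible neo-Hookean energy on $\mathrm{GL}^+(2)$,

$$W(F)=\mu|F|^2+h(\det F),\qquad W^\#(F)=\mu\frac{|F|^2}{\det F}+f(\det F).\tag{1.1}$$

The first, the Hadamard material, is rank-one convex exactly when $h$ is convex [9]. For a double-well $h$, Grabovsky and Truskinovsky [11] computed $QW$ when $\mu$ is large enough for simple laminates to be optimal. For small $\mu$ they obtained two-sided bounds for the set $\{QW<W\}$ [12]. They conjectured that under hydrostatic strain the bound given by a circular inclusion is exact, and observed that this would determine $QW$ at all hydrostatic strains.

### 1.1 Basic definitions of convexity properties

A continuous $G:\mathrm{GL}^+(2)\to\mathbb R$ is *quasiconvex* if

$$\int_\Omega G(\nabla u)\,d\xi\ge|\Omega|\,G(A)\tag{1.2}$$

for all bounded open $\Omega$, all $A\in\mathrm{GL}^+(2)$, and all $u\in A\xi+W^{1,\infty}_0(\Omega;\mathbb R^2)$ with $\det\nabla u>0$ a.e. for which the integral is defined. Such functions are rank-one convex [10]. We write $QW$ and $RW$ for the suprema of all quasiconvex, respectively rank-one convex, minorants of $W$. Thus $QW\le RW$.

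A quasiconvex function on all of $\mathbb R^{2\times2}$ with at most quadratic growth satisfies (1.2) for every $u\in A\xi+W_0^{1,2}$, by density.

### 1.2 Main results

Our basic assumption is the following.

> **(H)** $h:(0,\infty)\to\mathbb R$ is continuous, and convex on $(0,J_0]$ and on $[J_0,\infty)$ for some $J_0>0$, but not convex.

**Theorem 1.1.** *Let $\mu>0$ and let $h$ satisfy (H). Then $QW=RW$ on $\mathrm{GL}^+(2)$, and this function is given by formula (2.7).*

For a continuous $h$ with an affine minorant, let $h^{**}$ be its convex envelope. We call the components of $\{h>h^{**}\}$ the *gaps* of $h$.

**Theorem 1.2.** *Let $h$ be continuous with an affine minorant, and let every gap be an interval $(d_1,d_2)$ with $0<d_1<d_2<\infty$. Then $QW=RW$ on $\mathrm{GL}^+(2)$ in each of the following cases.*

*(a) Every gap contains a point on either side of which $h$ is convex within the gap, and $\mu>0$ is arbitrary.*

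*(b) There are finitely many gaps, $h\in C^1$, $h$ is convex near both ends of each gap, and $0<\mu<\mu_0(h)$.*

*The envelope is given by (2.7) when $\det F$ lies in a gap, with $h$ modified as in Section 5, and it equals $W$ otherwise.*

Case (a) includes $h=\operatorname{dist}(\cdot,D)^q$ for $q\ge1$ and any nonempty compact set $D\subset(0,\infty)$. Case (b) includes $h(J)=(J-d_1)^2(J-d_2)^2$ and proves the conjecture of [12].

**Theorem 1.3.** *Let $f(z)=z\,h(1/z)$, with $h$ and $\mu$ as in Theorem 1.1 or 1.2. Then*

$$QW^\#(F)=RW^\#(F)=\det F\cdot QW(F^{-1}).$$

The function $f$ satisfies (H) if and only if $h$ does.

Our lower bound rests on the recent proof [1] that the Burkholder–Šverák function is quasiconvex. Superposing rescaled copies of that function is an idea of Baernstein and Montgomery-Smith [4]. We let the radial equilibrium equation choose the weights, in the spirit of the radial field theories of Ball [6] and Sivaloganathan [17]. The Maxwell curve and the circular inclusion appear in [11, 12]. The new step is to prove that these constructions are optimal.

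## 2 The two-phase neo-Hookean energy

In Sections 2–4 we assume (H). Dividing by $\mu$, we take $\mu=1$. For $F\in\mathrm{GL}^+(2)$ we write

$$x=\lambda_{\max},\qquad y=\lambda_{\min},\qquad J=xy,\qquad r=x+y,$$

so that $|F|^2=r^2-2J$.

### 2.1 Supporting lines

Let $h_1=h$ on $[0,J_0]$, with $h_1(0)=h(0+)$, and let $h_2=h$ on $[J_0,\infty)$. Set both equal to $+\infty$ elsewhere. They are convex and lower semicontinuous, and $h=\min(h_1,h_2)$. Put

$$g_i(s,y)=s^2+y^2+h_i(sy).$$

For $s>0$ and $p\in\mathbb R$, let $y_i=y_i(s,p)$ be the unique minimizer of $y\mapsto g_i(s,y)-py$. Define

$$m_i(s,p)=g_i(s,y_i)+p(s-y_i),\qquad \pi_i=\frac{p-2y_i}{s}\in\partial h_i(sy_i).$$

Then $y\mapsto m_i+p(y-s)$ is the supporting line of $g_i(s,\cdot)$ with slope $p$. The affine function

$$k_i(J)=h_i(sy_i)+\pi_i(J-sy_i)$$

lies below $h_i$ and satisfies

$$s^2+y^2+k_i(sy)=m_i+p(y-s)+(y-y_i)^2\qquad(y\in\mathbb R).\tag{2.1}$$

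**Lemma 2.1.**

*(i) The functions $y_i$ are locally Lipschitz and nondecreasing in $p$. We have $0\le y_1\le J_0/s\le y_2$ and $y_1<y_2$. Moreover, $y_1\to0$ as $p\to-\infty$, and $y_2\to\infty$ as $p\to\infty$.*

*(ii) The functions $m_i$ are $C^1$, with*

$$\partial_pm_i=s-y_i,\qquad \partial_sm_i=2s+p+\frac{y_i(p-2y_i)}{s}.$$

*(iii) Let $p(s)$ be $C^1$ with $sp'=p-2y_i-2\omega(s)$. Along this curve, $y_i'$ lies between $-\omega/s$ and $-y_i/s$ almost everywhere.*

*Proof.* The number $sy_i$ minimizes the strongly convex function

$$J\mapsto \frac{J^2}{s^2}-\frac{pJ}{s}+h_i(J).$$

Monotonicity of $\partial h_i$ gives the Lipschitz bound and the monotonicity in $p$. The limits follow because $h$ is finite. If $y_1=y_2$, then $\pi_1=\pi_2$ would be a subgradient of both branches at $J_0$, and $h$ would be convex. Part (ii) is the envelope theorem for the same minimization.

For (iii), differentiating $s\pi_i=p-2y_i$ gives $s\pi_i'=-2(y_i'+\omega/s)$. Monotonicity of $\partial h_i$ gives $\pi_i'\,(sy_i)'\ge0$. Hence $(y_i'+\omega/s)(y_i'+y_i/s)\le0$. ∎

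### 2.2 The Maxwell curve

**Lemma 2.2.** *For each $s>0$ there is a unique $p_M(s)$ at which $m_1=m_2$, and $m_1\le m_2$ if and only if $p\le p_M(s)$. The function $p_M$ is $C^1$ and solves*

$$sp_M'=p_M-2y_1-2y_2.\tag{2.2}$$

*Along this curve $y_1$, $sy_1$ and $\gamma_+(s):=y_2(s,p_M(s))$ are nonincreasing, while $s\gamma_+(s)$ is nondecreasing. There is a unique $s_*\ge\sqrt{J_0}$ with $\gamma_+(s_*)=s_*$.*

*Proof.* By Lemma 2.1, $e=m_2-m_1$ satisfies

$$\partial_pe=y_1-y_2<0,\qquad \partial_se=\frac{(y_2-y_1)(p-2y_1-2y_2)}{s},$$

and $e\to\mp\infty$ as $p\to\pm\infty$. The implicit function theorem gives (2.2). By Lemma 2.1(iii), both $y_1'$ and $y_2'$ lie in $[-y_2/s,-y_1/s]$, which proves the monotonicity claims. The last claim follows from these and from $\gamma_+(s)\ge J_0/s$. ∎

Thus $p_M(s)$ is the slope of the common tangent of the two phases when one stretch is held equal to $s$.

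### 2.3 The radial equation

Consider the differential equation

$$sp'=p-2s-2y_1(s,p).\tag{2.3}$$

It is the equilibrium equation for a radial deformation in the first phase, with hoop stretch $s$, radial stretch $y_1$ and radial stress $p$. By Lemma 2.1(i), its solutions are unique and exist on $(0,\infty)$. Let $p_*$ be the solution with $p_*(s_*)=p_M(s_*)$.

**Lemma 2.3.** *Along any solution of (2.3), $y_1$ is nonincreasing. Where $y_1\le s$, we have $y_1'\ge-1$ and $(sy_1)'\le0$ a.e. Also*

$$\frac{d}{ds}\,m_1(s,p(s))=2p(s).\tag{2.4}$$

*Furthermore,*

$$p_*\le p_M\quad\text{on }(0,s_*].\tag{2.5}$$

*Proof.* The first claims are Lemma 2.1(iii) with $\omega=s$. Formula (2.4) follows from Lemma 2.1(ii) and (2.3).

On $(0,s_*]$ we have $\gamma_+(s)\ge s$, so (2.2) shows that $p_M$ is a subsolution of (2.3). If $p_M<p_*$ at some point of this interval, comparison would give $p_M(s_*)<p_*(s_*)$, a contradiction. ∎

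### 2.4 The candidate

Define

$$\sigma=\begin{cases}p_*&\text{on }(0,s_*],\\ p_M&\text{on }[s_*,\infty),\end{cases}\qquad \gamma(s)=y_1(s,\sigma(s)),\qquad s_c=\inf\{s>0:\gamma(s)<s\}.$$

The function $\gamma$ is nonincreasing and $s_c<s_*$. The two-phase region is

$$\mathcal B=\{F\in\mathrm{GL}^+(2):\ \gamma(x)<y<\gamma_+(x)\}.\tag{2.6}$$

Our candidate for the envelope is

$$\widehat W(F)=\begin{cases}g_1(x,\gamma(x))+\sigma(x)\,(y-\gamma(x))&\text{if }F\in\mathcal B,\\ W(F)&\text{otherwise.}\end{cases}\tag{2.7}$$

We record three properties.

1. $\widehat W<W$ on $\mathcal B$. Indeed, the line in (2.7) touches $g_1(x,\cdot)$ only at $\gamma(x)$. By (2.5) it lies below $g_2(x,\cdot)$, and it can touch that function only at $\gamma_+(x)$.
2. A dilation $s\,\mathbb 1$ lies in $\mathcal B$ if and only if $s_c<s<s_*$.
3. Outside $\mathcal B$ we have $J\le s_c^2$ or $J\ge s_*^2$. This follows from the monotonicity of $s\gamma(s)$ for $s>s_c$ and of $s\gamma_+(s)$.

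## 3 Connection to the Burkholder functional

On $\mathbb R^{2\times2}$ let

$$r(F)=\sqrt{(F_{11}+F_{22})^2+(F_{12}-F_{21})^2}.$$

This function is convex and equals $x+y$ on $\mathrm{GL}^+(2)$. For $s>0$ put

$$L_s(F)=\begin{cases}\det F&\text{if }\lambda_{\max}(F)\le s,\\ s\,r(F)-s^2&\text{otherwise.}\end{cases}$$

**Theorem 3.1** ([1, Theorem 1]). *The function $L_1$ is quasiconvex on $\mathbb R^{2\times2}$.*

Since $L_s(F)=s^2L_1(F/s)$, every $L_s$ is quasiconvex. We use this to prove the lower bound.

**Proposition 3.2.** *For every $A\in\mathrm{GL}^+(2)$ there is a quasiconvex $N:\mathbb R^{2\times2}\to\mathbb R$ of at most quadratic growth such that $N\le W$ on $\mathrm{GL}^+(2)$ and $N(A)=\widehat W(A)$.*

By isotropy we may take $A=\operatorname{diag}(x_0,y_0)$ with $x_0\ge y_0$. We treat $x_0\ge s_*$ and $x_0<s_*$ separately.

### 3.1 Large stretches

Let $s=x_0\ge s_*$. Choose $p$ as follows.

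- If $y_0\le\gamma(s)$, take $p\le p_M(s)$ with $y_1(s,p)=y_0$.
- If $\gamma(s)<y_0<\gamma_+(s)$, take $p=p_M(s)$.
- If $y_0\ge\gamma_+(s)$, take $p\ge p_M(s)$ with $y_2(s,p)=y_0$.

Since $\gamma_+(s)\le s$ and $y_0\le s$, in each case

$$0\le y_1<y_2\le s,\qquad \widehat W(A)=\min(m_1,m_2)+p(y_0-s).$$

Consider the null Lagrangian

$$M(F)=\Big(2s+\frac{2y_1y_2}{s}\Big)(F_{11}-s)+2(y_1+y_2)(F_{22}-s)+\frac{p-2y_1-2y_2}{s}(\det F-s^2).$$

It satisfies $M(\operatorname{diag}(s,y))=p(y-s)$. For $\{i,j\}=\{1,2\}$ and $P_i=\operatorname{diag}(s,y_i)$ we have

$$|F|^2+k_i(\det F)=m_i+M(F)+|F-P_i|^2+\frac{2y_j}{s}\det(F-P_i).\tag{3.1}$$

To check (3.1), compare the quadratic parts, the linear parts, and the values at $P_i$.

The last two terms of (3.1) have a nonnegative sum, because $0\le y_j\le s$ and $2|\det G|\le|G|^2$. As $k_i\le h_i$, the function $N=\min(m_1,m_2)+M$ has the required properties.

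### 3.2 Moderate stretches

Let $x_0<s_*$. If $y_0>\gamma(x_0)$, put $p=p_*$. Otherwise let $p$ be a solution of (2.3) with $p(x_0)\le p_*(x_0)$ and $y_1(x_0,p(x_0))=y_0$. Write $\varphi(s)=m_1(s,p(s))$. In both cases

$$p\le p_*\le p_M\ \text{ on }(0,s_*],\qquad \widehat W(A)=\varphi(x_0)+p(x_0)(y_0-x_0).\tag{3.2}$$

Put $a=\min(x_0,\sqrt{J_0})$. Along the solution we have $y_1\le s$ on $[a,s_*]$. For $a=x_0$ this holds because $y_1$ is nonincreasing and $y_1\le y_0\le x_0$ at $x_0$. For $a=\sqrt{J_0}$ it follows from $y_1\le J_0/s$.

**Construction of $N$.** Define

$$\beta=2(s+y_1),\qquad c=p'=\frac{p-\beta}{s}=\pi_1-2,$$

$$\ell_s(F)=\varphi(s)+\beta(s)\,(r(F)-2s)+c(s)\,(\det F-s^2).$$

The functions $\beta$ and $c$ are Lipschitz on $[a,s_*]$, and $\beta'\ge0$ there by Lemma 2.3.

If $F\in\mathrm{GL}^+(2)$ has singular values $s$ and $y$, then

$$\ell_s(F)=\varphi(s)+p(s)(y-s).\tag{3.3}$$

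For all $F\in\mathrm{GL}^+(2)$,

$$|F|^2+k_1(J)=\ell_s(F)+(r-s-y_1)^2.\tag{3.4}$$

Indeed, $\ell_s$ is the tangent plane of $r^2-2J+k_1(J)$ at $(r,J)=(s+y_1,sy_1)$.

Differentiating $p=\beta+sc$ gives $\beta'+sc'=0$. Together with (2.4), this yields

$$\partial_s\ell_s(F)=\frac{\beta'(s)}{s}\,\big(s\,r(F)-s^2-\det F\big)\quad\text{for a.e. }s.\tag{3.5}$$

Now set

$$N(F)=\ell_a(F)+\int_a^{s_*}\frac{\beta'(s)}{s}\,\big(L_s(F)-\det F\big)\,ds.\tag{3.6}$$

Since $\beta(a)>0$ and $\beta'\ge0$, Theorem 3.1 shows that $N$ is quasiconvex. It has at most quadratic growth.

By (3.5), $N(F)=\ell_s(F)$, where $s$ is the point of $[a,s_*]$ closest to $\lambda_{\max}(F)$. In particular $N(A)=\widehat W(A)$, by (3.2) and (3.3).

**Proof that $N\le W$.** If $J\le J_0$, this follows from (3.4) and $k_1\le h_1$. So let $J>J_0$. Then $x>\sqrt{J_0}\ge a$.

If $x\le s_*$, take $s=x$. By (3.2) we have $m_1\le m_2$, so

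$$N(F)=m_1+p(y-x)\le m_2+p(y-x)\le g_2(x,y)=W(F).$$

If $x>s_*$, take $s=s_*$. By (3.2) we have $m_1\le m_2$ and $y_2\le\gamma_+(s_*)=s$. Put $\eta=J/s$, so that $\eta\ge y_1$. Subtracting the two identities (2.1) gives

$$k_2(J)-k_1(J)\ge(\eta-y_2)^2-(\eta-y_1)^2.$$

Hence, by (3.4),

$$W(F)-N(F)\ge E:=(r-s-y_1)^2-(\eta-y_1)^2+(\eta-y_2)^2.$$

If $y\le s$, then $r-s-\eta=(x-s)(s-y)/s\ge0$, and therefore $E\ge0$.

If $y>s$, then $\eta>s$ and $r\ge2\sqrt{s\eta}\ge s+y_1$. Thus

$$E\ge E_0(\eta):=(2\sqrt{s\eta}-s-y_1)^2-(y_2-y_1)(2\eta-y_1-y_2).$$

Here $E_0(s)=(s-y_2)^2\ge0$, and for $\eta\ge s$,

$$E_0'(\eta)=4s-2(s+y_1)\sqrt{s/\eta}-2(y_2-y_1)\ge2(s-y_2)\ge0.$$

So again $E\ge0$. This completes the proof of Proposition 3.2. ∎

## 4 Radially symmetric deformations

### 4.1 The upper bound

If $G$ is objective, isotropic and rank-one convex on $\mathrm{GL}^+(2)$, then $G(x,y):=G(\operatorname{diag}(x,y))$ is symmetric, separately convex and continuous. The next lemma is a lamination form of the classical inequality for radial maps; compare [18] and [20, Section 7].

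**Lemma 4.1.** *Let $G$ be symmetric and separately convex on $(0,\infty)^2$, and put $\psi(s)=G(s,s)$. For $0<y<s$, the lower right Dini derivative of $\psi$ satisfies*

$$D_+\psi(s)\ge\frac{2\,(\psi(s)-G(s,y))}{s-y}.$$

*Proof.* Let $\varepsilon>0$ and $\theta=(s-y)/(s+\varepsilon-y)$, so that $s=(1-\theta)y+\theta(s+\varepsilon)$. Separate convexity and symmetry give

$$\psi(s)\le(1-\theta)G(s,y)+\theta G(s,s+\varepsilon),$$

$$G(s,s+\varepsilon)\le(1-\theta)G(s+\varepsilon,y)+\theta\psi(s+\varepsilon).$$

Combining these,

$$\theta^2\big(\psi(s+\varepsilon)-\psi(s)\big)\ge(1-\theta)\big[(1+\theta)\psi(s)-G(s,y)-\theta G(s+\varepsilon,y)\big].$$

Divide by $\varepsilon$ and let $\varepsilon\to0$. ∎

**Lemma 4.2.** *Let $G$ be finite, objective, isotropic and rank-one convex. Suppose that*

$$G(s,\gamma(s))\le g_1(s,\gamma(s))\ \text{ for }s>s_c,\qquad G(s,\gamma_+(s))\le g_2(s,\gamma_+(s))\ \text{ for }s\ge s_*.$$

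*Then $G\le\widehat W$ on $\mathcal B$.*

If $\gamma(s)=0$, which can happen only when $h(0+)<\infty$, we read $G(s,0)$ as $\limsup_{y\downarrow0}G(s,y)$.

*Proof.* For $x\ge s_*$, the function $\widehat W(x,\cdot)$ on $\mathcal B$ is the chord between the two given points. The claim then follows from convexity of $G(x,\cdot)$.

For $s_c<s\le s_*$, put $\varphi(s)=m_1(s,p_*(s))$. By (2.4) and the definition of $m_1$,

$$\varphi'(s)=2p_*(s)=\frac{2\,(\varphi(s)-g_1(s,\gamma(s)))}{s-\gamma(s)}.$$

Lemma 4.1 therefore gives

$$D_+(\psi-\varphi)\ge\frac{2(\psi-\varphi)}{s-\gamma}.$$

So if $\psi-\varphi$ is positive at some point, it stays positive up to $s_*$. But

$$\psi(s_*)\le g_2(s_*,s_*)=\varphi(s_*).$$

Hence $\psi\le\varphi$ on $(s_c,s_*]$. For $x$ in this interval, $\widehat W(x,\cdot)$ on $\mathcal B$ is the chord from $(\gamma(x),g_1(x,\gamma(x)))$ to $(x,\varphi(x))$. Convexity of $G(x,\cdot)$ finishes the proof. ∎

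**Proof of Theorem 1.1.** Proposition 3.2 gives $\widehat W\le QW\le RW$. In particular $RW$ is finite, and it inherits objectivity and isotropy from $W$. Lemma 4.2 gives $RW\le\widehat W$ on $\mathcal B$. Outside $\mathcal B$ we have $RW\le W=\widehat W$. ∎

The proof also shows that $\widehat W$ is the pointwise maximum of the functions $N$ from Proposition 3.2. Consequently $\widehat W$ satisfies (1.2) for all $u\in A\xi+W_0^{1,2}$ with $\det\nabla u>0$ a.e.

### 4.2 The circular inclusion is a global minimizer

Suppose $\gamma(s_*)>0$, which holds for instance if $h(0+)=\infty$. Let $s_c<\lambda<s_*$. For $\lambda\le s\le s_*$ put

$$R(s)=\exp\Big(-\int_\lambda^s\frac{dt}{t-\gamma(t)}\Big).$$

On the unit disc, define $u(\xi)=s\xi$ for $|\xi|=R(s)$, and $u(\xi)=s_*\xi$ for $|\xi|\le R(s_*)$.

This map is bi-Lipschitz and equals $\lambda\xi$ on the boundary. At radius $R(s)$ its singular values are $s$ and $\gamma(s)$. Since $(R^2\varphi)'=2RR'\,g_1(s,\gamma(s))$ and $\varphi(s_*)=W(s_*\mathbb 1)$, its mean energy is

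$$\varphi(\lambda)=QW(\lambda\mathbb 1).$$

So a single disc of the second phase inside a ring of the first phase minimizes the energy among all deformations with these boundary values. As $\lambda\downarrow s_c$, the radius $R(s_*)$ tends to zero. The exact threshold for nucleation under hydrostatic strain is therefore that of a circular inclusion in the infinite plane.

The classical polyconvex bound cannot prove this.

**Lemma 4.3.** *If $h$ is strictly convex on $(0,J_0]$ and $\gamma(s_*)>0$, then $QW$ is not polyconvex.*

*Proof.* Along $p_*$, the function $c=p_*'$ is nonincreasing on $(s_c,s_*)$. If it were constant on an interval, then $\beta=2(s+\gamma)$ and $\pi_1$ would be constant there. By strict convexity $s\gamma$ would be constant as well, which is impossible. So $\varphi''=2c$ is strictly decreasing.

Suppose a null Lagrangian supports $QW$ at $s\mathbb 1$, where $s_c<s<s_*$. On diagonal matrices it has the form

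$$\varphi(s)+p_*(s)(x+y-2s)+k\,(x-s)(y-s).$$

It agrees with $QW=\varphi(x)+p_*(x)(y-x)$ on the segment $x=s$, $\gamma(s)<y<s$. Comparing $x$-derivatives there gives $k=c(s)$. On the diagonal we then obtain

$$\varphi(t)\ge\varphi(s)+\varphi'(s)(t-s)+\tfrac12\varphi''(s)(t-s)^2\qquad\text{for }t\in(s,s_*).$$

This contradicts the strict decrease of $\varphi''$. ∎

## 5 Several wells and smooth wells

**Proof of Theorem 1.2.** Suppose first that $h(\det A)=h^{**}(\det A)$. Let $k$ be a supporting line of $h^{**}$ at $\det A$. Then $\mu|F|^2+k(\det F)$ is a polyconvex minorant touching $W$ at $A$, so $QW(A)=RW(A)=W(A)$. Minorants of this type also show that $RW$ is finite.

Now let $\det A$ lie in a gap $(d_1,d_2)$. Subtracting an affine function of $\det F$, which is a null Lagrangian, we may assume that

$$h\ge0,\qquad h(d_1)=h(d_2)=0,\qquad h>0\ \text{ on }(d_1,d_2).$$

We will choose $\tilde h$ satisfying (H), with $0\le\tilde h\le h$ and $\tilde h=0$ outside $(d_1,d_2)$. Let $\widehat W$, $\mathcal B$, $s_c$ and $s_*$ refer to

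$$\widetilde W=\mu|F|^2+\tilde h(\det F).$$

Proposition 3.2 gives $QW\ge\widehat W$.

Where $\tilde h=0$, the function $\widetilde W$ equals its convex minorant $\mu|F|^2$. Since $\widehat W<\widetilde W$ on $\mathcal B$, we have $d_1\le J\le d_2$ on the closure of $\mathcal B$. It therefore suffices to arrange

$$\tilde h=h\quad\text{on }[d_1,s_c^2]\cup[s_*^2,d_2].\tag{5.1}$$

Indeed, (5.1) gives $W=\widetilde W$ on the two curves in Lemma 4.2, so $RW\le\widehat W$ on $\mathcal B$. If $A\notin\mathcal B$, it gives $W(A)=\widetilde W(A)=\widehat W(A)$.

*Case (a).* Take $\tilde h=h$ on the gap. Then (H) and (5.1) hold.

*Case (b).* Let $h$ be convex on $[d_1,d_1+\delta]$ and on $[d_2-\delta,d_2]$. For small $\varepsilon>0$, choose $e_1$ near $d_1$ and $e_2$ near $d_2$, inside the gap, with $h(e_1)=h(e_2)=\varepsilon$.

The tangents $T_1,T_2$ of $h$ at these points have slopes $h'(e_1)>0>h'(e_2)$, so they cross inside $(e_1,e_2)$. Both slopes tend to $0$ with $\varepsilon$, while $h$ is bounded away from $0$ on $[d_1+\delta,d_2-\delta]$. Together with convexity near the ends, this shows that $\min(T_1,T_2)\le h$ on $[e_1,e_2]$ when $\varepsilon$ is small. Fix such an $\varepsilon$. Put $\tilde h=\min(T_1,T_2)$ on $[e_1,e_2]$, and $\tilde h=h$ on the rest of the gap. Then (H) holds.

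Let $d_1\le s^2\le d_2$. The matrix $s\mathbb 1$ is the midpoint of two rank-one connected simple shears with singular values $\sqrt{d_2}$ and $s^2/\sqrt{d_2}$. Splitting the smaller singular value into $d_1/\sqrt{d_2}$ and $\sqrt{d_2}$ gives

$$R\widetilde W(s\mathbb 1)\le2\mu d_2.$$

If $\mu<\varepsilon/(2d_2)$, it follows that $\widehat W<\widetilde W$ at $\sqrt{e_1}\,\mathbb 1$ and at $\sqrt{e_2}\,\mathbb 1$. Both dilations then lie in $\mathcal B$. Hence $s_c^2<e_1$ and $e_2<s_*^2$, which gives (5.1). Take $\mu_0$ to be the least of these bounds over the finitely many gaps. ∎

As before, $QW$ is a pointwise maximum of quasiconvex functions of at most quadratic growth. So it satisfies (1.2) for orientation-preserving $W^{1,2}$ maps.

## 6 The volumetric-isochoric split

The Shield transform of a function $G$ is $G^\#(F)=\det F\cdot G(F^{-1})$. It is an order-preserving involution and preserves rank-one convexity [5, 20]. Since $\det F\,|F^{-1}|^2=|F|^2/\det F$ in the plane, it maps $W$ to the energy $W^\#$ of (1.1) with $f(z)=z\,h(1/z)$.

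**Proof of Theorem 1.3.** Put $G=QW=RW$. By the properties just listed, $RW^\#=G^\#$. It remains to show that $G^\#$ is quasiconvex.

Since $h$ has an affine minorant, $G\ge\mu|F|^2+\alpha+\alpha'\det F$ for some constants $\alpha,\alpha'$. Hence

$$G^\#(F)\ge\mu\frac{|F|^2}{\det F}+\alpha\det F+\alpha'.$$

Let $u$ be a test map in (1.2). Extend it by $A\xi$ to the plane, and enlarge $\Omega$ to a disc. We may assume $\int_\Omega G^\#(\nabla u)<\infty$, so $u$ has integrable distortion.

By [14], $u$ is open and discrete. Being affine near infinity, it is a homeomorphism. By [13], its inverse $v$ belongs to $W^{1,2}_{\rm loc}$. Changing variables and applying (1.2) to $G$ and $v$, we obtain

$$\int_\Omega G^\#(\nabla u)\,d\xi=\int_{A\Omega}G(\nabla v)\,d\zeta\ge|A\Omega|\,G(A^{-1})=|\Omega|\,G^\#(A).\qquad∎$$

**Example 6.1.** Let $\mu=1$ and $h=\kappa\operatorname{dist}(\cdot,\{d_1,d_2\})$, with $0<d_1<d_2$ and $\kappa\ge1+\log(d_2/d_1)$. Substitution in (2.2) and (2.3) gives

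$$s_c=\sqrt{d_1},\qquad s_*=\sqrt{d_2},\qquad \gamma(s)=\frac{d_1}{s}\ \ (s\ge s_c),\qquad \gamma_+(s)=\frac{d_2}{s}\ \ (s\ge s_*).$$

The bound on $\kappa$ ensures that $\pi_1,\pi_2\in[-\kappa,\kappa]$. For $d_1\le J\le d_2$ we find

$$QW(F)=x^2+\frac{d_1^2}{x^2}+(J-d_1)\cdot\begin{cases}1+\dfrac{d_1}{x^2}+\log\dfrac{d_2}{x^2}&\text{if }x^2\le d_2,\\[2ex]\dfrac{d_1+d_2}{x^2}&\text{if }x^2\ge d_2.\end{cases}$$

In particular, every $u\in\lambda\xi+W_0^{1,2}(\Omega;\mathbb R^2)$ with $\det\nabla u\in\{d_1,d_2\}$ a.e. satisfies the sharp inequality

$$\frac1{|\Omega|}\int_\Omega|\nabla u|^2\,d\xi\ge2\lambda^2+(\lambda^2-d_1)\log\frac{d_2}{\lambda^2}.$$

As $d_1\to0$, the first branch of $QW$ tends to $x^2+J\,(1+\log d_2-\log x^2)$. The Shield transform of this limit is

$$\frac xy+2\log y+1+\log d_2=W^+_{\rm magic}(F)+1+\log d_2.$$

So, on $\{\lambda_{\min}^2\ge1/d_2\}$ and up to a constant, the least rank-one convex energy of [20] is a limit of relaxed neo-Hookean two-phase energies.

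## 7 Summary

For both neo-Hookean energies (1.1), under the assumptions of Theorems 1.1 and 1.2, no microstructure has lower energy than laminates. In the two-phase region, the envelope of the Hadamard energy has two regimes.

- For $\lambda_{\max}\ge s_*$, simple laminates are optimal and a null Lagrangian proves it.
- For $\lambda_{\max}<s_*$, the optimum is reached by layering the first phase with assemblages of coated discs. The lower bound is the superposition (3.6).

These results do not settle Morrey's problem in the plane, which remains open for general isotropic energies. They also leave open whether $QW=RW$ for an arbitrary volumetric term when $\mu$ is not small.
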